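\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sym{{\mathfrak{S}}}
\newcommand\sh{{\mathrm{sh}}}
\newcommand\st{{\mathrm{std}}}
\newcommand\ct{{\mathrm{ct}}}
\newcommand\Des{{\mathrm{Des}}}
\newcommand\Mat{{\mathrm{Mat}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\K{{\mathcal{K}}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\A{{\mathcal{A}}}
\newcommand\LL{{\mathcal{L}}}

\begin{document}

\title[The $W$-graph algebra of $\sym_n$]{The $W$-graph algebra of the symmetric group and the chain order on standard Young tableaux}
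\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega_n$ be Gyoja's $W$-graph algebra of the symmetric group $\sym_n$. Its modules are the $\sym_n$-graphs with arbitrary edge weights. Using restriction to segments and inner translation of tableaux, we obtain three results for every $n$:
\begin{enumerate}
\item[$\bullet$] Over $\Z$, the algebra $\Omega_n$ is the direct sum of a nilpotent ideal and a product of matrix rings indexed by the partitions of $n$. This proves Gyoja's conjecture and Hahn's $W$-graph decomposition conjecture in type $A$.
\item[$\bullet$] Every cell of an $\sym_n$-graph with nonnegative weights is a Kazhdan--Lusztig cell, up to rescaling its vertices.
\item[$\bullet$] In any $\sym_n$-graph, the edges that change shape go up in the chain order on standard Young tableaux.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

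A $W$-graph \cite{KL} is a weighted directed graph, with vertices labelled by descent sets, that encodes a representation of the Hecke algebra of a Coxeter group $W$. Gyoja \cite{Gyoja} introduced an algebra $\Omega$ whose modules are the $W$-graphs. For finite $W$ he conjectured that $\mathbb{C}\otimes\Omega$ modulo its radical has dimension $|W|$. Hahn \cite{Hahn} strengthened this to the \emph{$W$-graph decomposition conjecture}. It asks, over a suitable coefficient ring, for idempotents $F^\lambda$ indexed by the irreducible characters of $W$ such that:
\begin{enumerate}
\item[(Z1)] they are orthogonal and sum to $1$;
\item[(Z2)] they commute with the idempotents that record descent sets;
\item[(Z3)] for some partial order, $F^\nu\Omega F^\lambda\neq0$ implies $\lambda\le\nu$;
\item[(Z4)] $F^\lambda\Omega F^\lambda$ is a quotient of the ring of $d_\lambda\times d_\lambda$ matrices, where $d_\lambda$ is the degree of $\lambda$.
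\end{enumerate}
Hahn proved this in types $I_2(m)$, $B_3$ and $A_1,\dots,A_4$. To our knowledge, both conjectures have remained open for $\sym_n$ with $n\ge6$.

Our first result, proven in Section~\ref{sec:main}, settles them for all symmetric groups, with integer coefficients. Write $\Omega_n$ for the algebra of $\sym_n$ and $e_k,x_k$ for its generators (Section~\ref{sec:defs}). Partitions are ordered by opposite dominance, and $SYT_n$ is the set of standard Young tableaux of size $n$.

\begin{theorem}\label{thm:main}
There are elements $F_{S,T}\in\Omega_n$, indexed by pairs of tableaux in $SYT_n$ of the same shape, with the following properties. Put $F_T=F_{T,T}$ and $F^\lambda=\sum_{\sh(T)=\lambda}F_T$.
\begin{enumerate}
\item[(i)] The $F_{S,T}$ are linearly independent over $\Z$, they satisfy $F_{S,T}F_{S',T'}=\delta_{T,S'}F_{S,T'}$, and $\sum_TF_T=1$.
\item[(ii)] $e_k$ is the sum of the $F_T$ with $k\in\Des(T)$.
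\item[(iii)] $F^\nu\Omega_nF^\lambda=0$ unless $\lambda\le\nu$.
\item[(iv)] $F^\lambda\Omega_nF^\lambda$ is spanned by the $F_{S,T}$ of shape $\lambda$.
\end{enumerate}
In particular $\Omega_n=J\oplus N$, where $J\cong\prod_\lambda\Mat_{d_\lambda}(\Z)$ is a subring and $N$ is a nilpotent ideal. Moreover $\Omega_n$ is finitely generated as an abelian group.
\end{theorem}

Part (iii) of the next statement is the type $A$ case of a conjecture of Geck and Jacon \cite{GJ}; see also \cite{Hahn}.

\begin{corollary}\label{cor:field}
Let $\Bbbk$ be any field.
\begin{enumerate}
\item[(i)] The quotient of $\Bbbk\otimes\Omega_n$ by its radical has dimension $n!$.
\item[(ii)] Every $\sym_n$-graph over $\Bbbk$ can be transformed, by a change of basis over $\Bbbk$ that respects descent labels, into one whose cells are all Kazhdan--Lusztig cells.
\item[(iii)] Two $\sym_n$-graphs over $\Bbbk$ that afford the same irreducible representation over $\Bbbk(v)$ differ by such a change of basis.
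\end{enumerate}
\end{corollary}

The second result, proven in Section~\ref{sec:positive}, shows that for nonnegative weights the change of basis can be taken diagonal.

\begin{theorem}\label{thm:positive}
Let $G$ be an $\sym_n$-graph with nonnegative real weights. Each vertex of $G$ is fixed by exactly one $F_T$. After the vertices are multiplied by suitable positive scalars, every cell of $G$ is isomorphic to a Kazhdan--Lusztig left cell. If the weights are integers, no rescaling is needed.
\end{theorem}

The third result, proven in Section~\ref{sec:chain}, locates the remaining edges.

\begin{theorem}\label{thm:chain}
If $\sh(S)\ne\sh(T)$ and $F_Sx_kF_T\neq0$ for some $k$, then $T<_{chain}S$.
\end{theorem}

The closest earlier work on the last two theorems concerns Stembridge's \emph{admissible} $W$-graphs \cite{Stembridge}. These are bipartite, have nonnegative integer weights, and have symmetric weights between vertices with incomparable labels. Chmutov \cite{Chmutov} determined their molecules in type $A$. Nguyen \cite{Nguyen} then proved that their cells are Kazhdan--Lusztig cells, by showing that their edges respect an extended dominance order on tableaux. Theorem~\ref{thm:positive} removes the hypotheses of symmetry, bipartiteness and integrality. Theorem~\ref{thm:chain} holds for arbitrary weights and compares all segments.

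Our method comes from Ta\c{s}k{\i}n's study \cite{Taskin} of partial orders on $SYT_n$. There, tableaux are controlled by their restrictions to segments, by their descent sets, and by \emph{inner translation}. The last of these replaces an initial subtableau by another of the same shape, and goes back to Vogan \cite{Vogan}. We use these tools to construct elements of $\Omega_n$. Inner translation lets us place $n-2$ in any corner of the inner shape. For a good choice of corner, the descent at $n-2$ separates the two positions of $n-1$ that we need to distinguish, and this removes the only possible pole in the seminormal matrix units. Their constant terms are the $F_{S,T}$.

Two other ideas are borrowed. Passing to constant terms follows the asymptotic algebra of Lusztig \cite{Lusztig} and the leading matrix coefficients of Geck \cite{Geck02}. Lemma~\ref{lem:basis} is the Kazhdan--Lusztig recursion carried out inside a Specht module, as in \cite{HN}; compare also \cite{Geck06}. We also note that moving idempotents along edges is the basic step in Hahn's treatment of small ranks.

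\section{Definitions}\label{sec:defs}

\subsection{Chain order}
For partitions of the same size, write $\lambda\le\nu$ if
$$\lambda_1+\dots+\lambda_k\ge\nu_1+\dots+\nu_k\quad\text{for all }k.$$
Thus the single column is the largest partition. For $T\in SYT_n$ and $i<j$, let $\st(T_{[i,j]})$ be the jeu de taquin rectification of the part of $T$ containing $i,\dots,j$, renumbered from $1$.

\begin{definition}[see \cite{Taskin}]
We write $T\le_{chain}S$ if $\sh(\st(T_{[i,j]}))\le\sh(\st(S_{[i,j]}))$ for all $1\le i<j\le n$.
\end{definition}

The \emph{content} $\ct(\alpha)$ of a box $\alpha$ is its column index minus its row index. Let $d_k(T)$ be the content of the box of $k$ minus the content of the box of $k+1$. The descent set of $T$ is
$$\Des(T)=\{k: d_k(T)>0\}.$$
If $|d_k(T)|\ge2$, exchanging $k$ and $k+1$ gives a standard tableau $T^{(k)}$. Any two standard tableaux of the same shape are connected by such exchanges.

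We write $U+\alpha$ for the tableau obtained from $U$ by putting the next number in an addable box $\alpha$. We write $C_\lambda$ for the tableau of shape $\lambda$ filled column by column.

\subsection{$W$-graphs and the $W$-graph algebra}
Put $[d]=(v^d-v^{-d})/(v-v^{-1})$. The Hecke algebra $H_n$ is the $\Z[v^{\pm1}]$-algebra generated by $c_1,\dots,c_{n-1}$, subject to
\begin{equation}\label{eq:hecke}
\begin{gathered}
c_k^2=[2]c_k,\qquad c_ic_j=c_jc_i\quad(|i-j|\ge2),\\
c_ic_jc_i-c_i=c_jc_ic_j-c_j\quad(|i-j|=1).
\end{gathered}
\end{equation}
Its standard generators are the elements $c_k-v^{-1}$.

An \emph{$\sym_n$-graph} over a commutative ring consists of a finite set of vertices $y$, labels $D(y)\subseteq\{1,\dots,n-1\}$, and scalar weights $m^k_{z,y}$. The weight $m^k_{z,y}$ must vanish unless $k\in D(z)\setminus D(y)$, and the operators
$$
c_ky=\begin{cases}[2]\,y&\text{if }k\in D(y),\\ \sum_zm^k_{z,y}\,z&\text{if }k\notin D(y)\end{cases}
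$$
must satisfy \eqref{eq:hecke}. There is an edge $y\to z$ if some $m^k_{z,y}$ is nonzero. The \emph{cells} are the strongly connected components.

\begin{definition}[\cite{Gyoja,Hahn}]
The \emph{$W$-graph algebra} $\Omega_n$ is the ring generated by $e_k,x_k$ for $1\le k<n$, subject to
\begin{equation}\label{eq:omega}
e_k^2=e_k,\qquad e_ie_j=e_je_i,\qquad e_kx_k=x_k,\qquad x_ke_k=0,
\end{equation}
and to the relations obtained by substituting
$$c_k=[2]e_k+x_k$$
in \eqref{eq:hecke} and comparing coefficients of powers of $v$.
\end{definition}

The other common sign convention differs by $v\mapsto-v^{-1}$ and gives the same ring. An $\sym_n$-graph is an $\Omega_n$-module: $e_k$ projects onto the vertices with $k\in D(y)$, and $x_k$ has matrix $(m^k_{z,y})$. Conversely, a finite-dimensional module over a field becomes an $\sym_n$-graph once we choose a basis of common eigenvectors of the $e_k$.

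\subsection{Regular elements}
Let $\K$ be the ring obtained from $\Z[v^{\pm1}]$ by inverting $v^{2d}-1$ for all $d\ge1$. It is a subring of the ring of Laurent series $\Z((v^{-1}))$. Put $\OO=\K\cap\Z[[v^{-1}]]$ and $H_n^\K=\K\otimes H_n$.

The definition of $\Omega_n$ gives a homomorphism $H_n^\K\to\Omega_n((v^{-1}))$, which we suppress from the notation. So $H_n^\K$ acts on $V((v^{-1}))$ for every $\Omega_n$-module $V$.

\begin{definition}
An element $h\in H_n^\K$ is \emph{regular} if its image lies in $\Omega_n[[v^{-1}]]$. Its constant term is then denoted by $h^0\in\Omega_n$.
\end{definition}

The regular elements form an $\OO$-subalgebra, and $h\mapsto h^0$ is a ring homomorphism. For example, $v^{-1}c_k$ and the idempotent
$$p_k=c_k/[2]$$
are regular, and both have constant term $e_k$. We will often use the following observation.
\begin{equation}\label{eq:idem}
\text{If $h$ is a regular idempotent and $h^0V=0$, then $h\,V((v^{-1}))=0$.}
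\end{equation}
Indeed, $h=h^m$ lowers degrees by at least $m$, for every $m$.

\section{Known properties}\label{sec:known}

\subsection{The seminormal form}
Let $M_\lambda$ be the free $\K$-module with basis $\{f_T:\sh(T)=\lambda\}$.

\begin{theorem}[Hoefsmit \cite{Hoefsmit}; see \cite{Mathas}]\label{thm:semi}
An action of $H_n^\K$ on $M_\lambda$ is given by
\begin{equation}\label{eq:semi}
c_kf_T=\frac{[d+1]}{[d]}\,f_T+\xi(d)\,f_{T^{(k)}},\qquad d=d_k(T).
\end{equation}
Here $\xi(d)=1$ for $d\le-2$, $\xi(d)=[d-1][d+1]/[d]^2$ for $d\ge2$, and the last term is omitted for $d=\pm1$. These actions identify $H_n^\K$ with $\prod_\lambda\mathrm{End}_\K(M_\lambda)$.
\end{theorem}

We have transposed the usual labelling, so that $c_k$ acts by $[2]$ on the single column. The identification holds over $\K$ because the $\xi(d)$ and the nonzero differences of Jucys--Murphy eigenvalues are units there.

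Let $E_{S,T}\in H_n^\K$ be the matrix unit sending $f_T$ to $f_S$, and put $E_T=E_{T,T}$. Let $\pi_\lambda=\sum_{\sh(T)=\lambda}E_T$, a central idempotent. Let $\A_n$ be the $\OO$-span of the $E_{S,T}$.

Each $\xi(d)$ is a unit of $\OO$ with constant term $1$. The coefficient $[d+1]/[d]$ lies in $v+v^{-1}\OO$ if $d>0$, and in $v^{-1}\OO$ if $d<0$. Hence
\begin{equation}\label{eq:descent}
p_k\in\sum_{T:\,k\in\Des(T)}E_T+v^{-1}\A_n .
\end{equation}

\subsection{Restriction to segments}
For a segment $[i,j]$ with $m=j-i+1$ letters, shifting indices by $i-1$ gives homomorphisms $H_m^\K\to H_n^\K$ and $\Omega_m\to\Omega_n$. They send regular elements to regular elements and respect constant terms. We use $[i,j]=[1,m]$ unless another segment is named.

For $k<m$, formula \eqref{eq:semi} involves only the entries $1,\dots,m$. Therefore, for $U,U'\in SYT_m$ of the same shape,
\begin{equation}\label{eq:inner}
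E_{U',U}=\sum_T E_{T',T}\quad\text{in }H_n^\K.
\end{equation}
Here $T$ runs over the tableaux in $SYT_n$ containing $U$, and $T'$ is obtained from $T$ by replacing $U$ with $U'$. Thus $E_{U',U}$ performs an inner translation.

\subsection{Young's rule}
The following is Young's rule for the subgroup permuting the entries within the columns of $C_\lambda$; see \cite{Mathas}. The element $p_\lambda$ is the normalized $v$-symmetrizer of that subgroup.

\begin{proposition}\label{prop:young}
There is an idempotent $p_\lambda\in H_n^\K$ with these properties.
\begin{enumerate}
\item[(i)] In any $H_n^\K$-module, $p_\lambda y=y$ whenever $c_ky=[2]y$ for all $k\in\Des(C_\lambda)$.
\item[(ii)] $p_\lambda M_\nu=0$ unless $\lambda\le\nu$, and $p_\lambda M_\lambda=\K f_{C_\lambda}$.
\end{enumerate}
\end{proposition}

\subsection{The Kazhdan--Lusztig graph}
Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of $w\in\sym_n$.

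\begin{theorem}[\cite{KL,KL2,BV}; see \cite{BB,Lusztig}]\label{thm:KL}
\leavevmode
\begin{enumerate}
\item[(i)] The Kazhdan--Lusztig basis makes $\sym_n$ the vertex set of an $\sym_n$-graph affording the left regular representation of $H_n$. Its weights are nonnegative integers and its labels are $\Des(P(w))$. Its cells, the \emph{left cells}, are the fibers of $Q$. A left cell of shape $\lambda$ affords $M_\lambda$.
\item[(ii)] Retain only the generators $c_i,\dots,c_{j-1}$. Then the cell containing $w$ is isomorphic to a left cell of $\sym_{j-i+1}$ of shape $\sh(\st(P(w)_{[i,j]}))$.
\end{enumerate}
\end{theorem}

\section{Inner translation and matrix units}\label{sec:inner}

The generators $c_k$ are not regular, so there is no evident reason for the matrix units to be. In this section we show that they are.

\begin{proposition}\label{prop:regular}
Every $E_{S,T}$ is regular.
\end{proposition}

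\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. The elements of $\A_m$ are regular for $m<n$. In particular, for $R\in SYT_{n-1}$ the constant terms $F_R=E_R^0$ are orthogonal idempotents. If $n\ge3$, then \eqref{eq:descent} gives
\begin{equation}\label{eq:ind}
e_{n-2}=\sum_{R\in SYT_{n-1}:\ n-2\in\Des(R)}F_R.
\end{equation}

\smallskip\noindent\emph{Step 1: exchanging $n-1$ and $n$.}
Let $\kappa$ be a partition of $n-2$ with two distinct addable boxes $\alpha,\beta$. For $U$ of shape $\kappa$, put
$$B(U)=E_{U+\beta+\alpha,\;U+\alpha+\beta}.$$
We claim that $B(U)$ is regular. By \eqref{eq:semi} and \eqref{eq:inner},
$$E_{U+\beta}\,c_{n-1}\,E_{U+\alpha}=\xi\,B(U)$$
for a unit $\xi$ of $\OO$. So $v^{-1}\xi B(U)$ is regular, with constant term $F_{U+\beta}\,e_{n-1}F_{U+\alpha}$. If this term vanishes, then $B(U)$ is regular.

The contents of the addable and removable boxes of $\kappa$ interlace. Hence $\kappa$ has a removable box $\gamma$ whose content lies strictly between those of $\alpha$ and $\beta$. Choose $U_0$ of shape $\kappa$ with $n-2$ in $\gamma$. Then $n-2$ is a descent of exactly one of $U_0+\alpha$ and $U_0+\beta$.

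By \eqref{eq:ind}, multiplication by $e_{n-2}$ fixes one of $F_{U_0+\alpha},F_{U_0+\beta}$ and kills the other. Since $e_{n-2}$ commutes with $e_{n-1}$, we get
$$F_{U_0+\beta}\,e_{n-1}F_{U_0+\alpha}=0.$$
So $B(U_0)$ is regular. For any other $U$, the inner translation \eqref{eq:inner} gives
\begin{equation}\label{eq:translate}
B(U)=E_{U,U_0}\,B(U_0)\,E_{U_0,U},
\end{equation}
which is regular as well.

\smallskip\noindent\emph{Step 2: diagonal units.}
Multiplying $B(U)$ by its counterpart with $\alpha,\beta$ exchanged shows that $E_{U+\alpha+\beta}$ is regular whenever $\alpha$ and $\beta$ are both addable to $\kappa$.

Now let $\kappa$ be any partition of $n-2$, and fix $U$ and $\alpha$. The only other boxes that can be addable to $U+\alpha$ are the box $\alpha'$ to the right of $\alpha$ and the box $\alpha''$ below it. Subtract from $E_{U+\alpha}$ the units already treated. This shows that
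$$E=E_{U+\alpha+\alpha'}+E_{U+\alpha+\alpha''}$$
is regular, where a term is zero if its box is not addable. By \eqref{eq:semi}, the second term is $p_{n-1}E$ and the first is $(1-p_{n-1})E$. Thus $E_T$ is regular for every $T\in SYT_n$.

\smallskip\noindent\emph{Step 3: all units.}
The unit $E_{T^{(k)},T}$ is regular for $k=n-1$ by Step 1. For $k<n-1$ it is the product of a matrix unit of $H_{n-1}^\K$ with $E_T$, by \eqref{eq:inner}. Every other off-diagonal unit is a product of these.
\end{proof}

\begin{definition}
Put $F_{S,T}=E_{S,T}^0\in\Omega_n$, and let $J$ be the $\Z$-span of these elements.
\end{definition}

\begin{corollary}\label{cor:units}
Parts (i) and (ii) of Theorem~\ref{thm:main} hold. Moreover, $J$ acts faithfully on the Kazhdan--Lusztig graph, and every regular element of $H_n^\K$ has its constant term in $J$.
\end{corollary}

\begin{proof}
The matrix unit relations are inherited from the $E_{S,T}$, and (ii) follows from \eqref{eq:descent}.

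Let $V$ be the free abelian group on the vertices of the Kazhdan--Lusztig graph. No $E_T$ acts by zero on $V((v^{-1}))$, so no $F_T$ acts by zero on $V$, by \eqref{eq:idem}. As $V$ is torsion-free, the matrix unit relations show that the $F_{S,T}$ act on it linearly independently.

Finally let $h=\sum a_{S,T}E_{S,T}$ be regular. If the largest degree $m$ of the $a_{S,T}$ were positive, the coefficient of $v^m$ in $h$ would be a nonzero combination of the $F_{S,T}$. Hence $h\in\A_n$ and $h^0\in J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a partition $\lambda$, and write $C=C_\lambda$ and $\LL=\bigoplus_T\OO f_T\subset M_\lambda$. We first build a basis of $M_\lambda$ from $f_C$ without using denominators.

Let $\ell(T)$ be the number of pairs $i<j$ such that $i$ is in a later column of $T$ than $j$. An exchange $T\mapsto T^{(k)}$ changes $\ell$ by $\pm1$. If $T\ne C$, some $k$ is in a later column than $k+1$, and then $d_k(T)\ge2$. Fix such a $k=k(T)$ and put $T^-=T^{(k)}$. Then
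$$\ell(T^-)=\ell(T)-1\qquad\text{and}\qquad d_k(T^-)\le-2.$$

\begin{lemma}\label{lem:basis}
There are vectors $b_T\in M_\lambda$ and integers $a_{S,T}$ such that $b_C=f_C$,
\begin{equation}\label{eq:triangular}
b_T\in f_T+\sum_{\ell(S)<\ell(T)}v^{-1}\OO f_S,
\end{equation}
and, for $T\neq C$,
\begin{equation}\label{eq:recursion}
b_T=c_{k(T)}\,b_{T^-}-\sum_{\ell(S)<\ell(T)}a_{S,T}\,b_S.
\end{equation}
\end{lemma}

\begin{proof}
Use induction on $\ell(T)$, and write $k=k(T)$. By \eqref{eq:semi}, $c_kf_{T^-}\in f_T+v^{-1}\OO f_{T^-}$. The operator $v^{-1}c_k$ preserves $\LL$ and raises $\ell$ by at most one. So \eqref{eq:triangular} for $T^-$ gives
$$c_kb_{T^-}\in f_T+\sum_{\ell(S)<\ell(T)}\OO f_S.$$
Let $a_{S,T}$ be the constant term of the coefficient of $f_S$ in this vector, and define $b_T$ by \eqref{eq:recursion}.
\end{proof}

The $b_T$ form a $\K$-basis of $M_\lambda$. Write $c_kb_T=\sum_Sg^k_{S,T}\,b_S$ with $g^k_{S,T}\in\K$, and let $\mu^k_{S,T}\in\Z$ be the coefficient of $v^0$ in the series $g^k_{S,T}$.

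\begin{lemma}\label{lem:top}
Let $V$ be an $\Omega_n$-module with $F^\nu V=0$ for all $\nu>\lambda$. Then on $V$ we have
$$x_kF^\lambda=\sum_{\sh(S)=\sh(T)=\lambda}\mu^k_{S,T}F_{S,T}.$$
\end{lemma}

\begin{proof}
Let $y\in F_CV$, viewed as a constant series in $V((v^{-1}))$. For $k\in\Des(C)$ we have $e_ky=y$. Hence $x_ky=x_ke_ky=0$ and $c_ky=[2]y$. By Proposition~\ref{prop:young}(i), $y=p_\lambda y$.

By \eqref{eq:idem}, $\pi_\nu$ kills $V((v^{-1}))$ for $\nu>\lambda$. Proposition~\ref{prop:young}(ii) now gives $y=p_\lambda\pi_\lambda y$, and therefore $E_Cy=y$.

Define an $H_n^\K$-linear map
$$\Phi:M_\lambda\to V((v^{-1})),\qquad\Phi(f_T)=E_{T,C}\,y,$$
and put $y_T=F_{T,C}\,y$. By Proposition~\ref{prop:regular} and \eqref{eq:triangular}, $\Phi(b_T)$ lies in $V[[v^{-1}]]$ and has constant term $y_T$.

We claim that $\Phi(b_T)=y_T$. For $T=C$ this is the equation $E_Cy=y$. Otherwise let $k=k(T)$. Since $k\notin\Des(T^-)$, we have $e_ky_{T^-}=0$, and so $c_ky_{T^-}=x_ky_{T^-}$. By \eqref{eq:recursion} and induction on $\ell(T)$,
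$$\Phi(b_T)=x_ky_{T^-}-\sum_Sa_{S,T}\,y_S.$$
This is a constant series, so it equals its constant term $y_T$.

Now let $k$ be arbitrary. Applying $\Phi$ to the expansion of $c_kb_T$ yields
$$[2]e_ky_T+x_ky_T=\sum_Sg^k_{S,T}\,y_S.$$
Comparing coefficients of $v^0$ gives $x_kF_{T,C}\,y=\sum_S\mu^k_{S,T}F_{S,C}\,y$. Take $y=F_{C,T}z$ with $z\in V$, and sum over $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Corollary~\ref{cor:units}, it remains to prove (iii), (iv) and the final assertions. We show by descending induction on $\lambda$ that the right ideal
$$I_{\ge\lambda}=\sum_{\nu\ge\lambda}F^\nu\Omega_n$$
is also a left ideal.

By induction, $I=\sum_{\nu>\lambda}F^\nu\Omega_n$ is a left ideal. Lemma~\ref{lem:top} applies to $V=\Omega_n/I$. Evaluating it on the class of $1$ gives
\begin{equation}\label{eq:modI}
x_kF^\lambda-\sum_{S,T}\mu^k_{S,T}F_{S,T}\in I.
\end{equation}
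Also $e_k$ commutes with $F^\lambda$. Thus $I_{\ge\lambda}$ is stable under left multiplication by all the generators. This completes the induction and proves (iii).

By (iii), $N=\bigoplus_{\lambda<\nu}F^\nu\Omega_nF^\lambda$ is a nilpotent ideal. Multiplying \eqref{eq:modI} on the left by $F^\lambda$ gives
\begin{equation}\label{eq:diag}
F^\lambda x_kF^\lambda=\sum_{S,T}\mu^k_{S,T}F_{S,T}\in J.
\end{equation}
So the subring $J\oplus N$ contains every $e_k$ and $x_k$, and equals $\Omega_n$. This proves (iv).

Finally, $\Omega_n$ is generated by $J$ and the finitely many elements $F^\nu x_kF^\lambda$ of $N$. Since $N$ is nilpotent, finitely many products of these elements and the $F_{S,T}$ span $\Omega_n$.
\end{proof}

Let $G_\lambda$ be the $\Omega_n$-module $\Z^{d_\lambda}$ obtained through the projection $\Omega_n\to J\to\Mat_{d_\lambda}(\Z)$. By \eqref{eq:diag}, it is the $\sym_n$-graph whose vertices are the tableaux $T$ of shape $\lambda$, with labels $\Des(T)$ and weights $\mu^k_{S,T}$. Over every field it is a simple module, and hence strongly connected. We identify it with a left cell in the next section.

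\begin{example}
For $n=3$, the four idempotents $F_T$ are
$$(1-e_1)(1-e_2),\qquad e_1(1-e_2),\qquad(1-e_1)e_2,\qquad e_1e_2.$$
The two remaining matrix units are $(1-e_2)x_1e_2$ and $(1-e_1)x_2e_1$; see Lemma~\ref{lem:X} and the proof of Lemma~\ref{lem:monomial}.
\end{example}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

We repeat the induction of Section~\ref{sec:inner}, this time with an explicit formula for $B(U_0)^0$. For $|i-j|=1$, put
$$X_{ij}=(1-e_j)\,x_i\,e_j,\qquad h_{ij}=(1-p_j)\,c_i\,p_j.$$

\begin{lemma}\label{lem:X}
The element $h_{ij}$ is regular with constant term $X_{ij}$. Moreover
$$X_{ij}X_{ji}=e_i(1-e_j).$$
\end{lemma}

\begin{proof}
Substitute $p_j=e_j+x_j/[2]$ and $c_i=[2]e_i+x_i$, and expand $h_{ij}$ in powers of $[2]$. The coefficient of $[2]$ is $(1-e_j)e_ie_j=0$. The coefficient of $[2]^0$ is
$$(1-e_j)x_ie_j+(1-e_j)e_ix_j-x_je_ie_j,$$
and its last two terms vanish by \eqref{eq:omega}. This proves the first assertion.

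Put $\varepsilon=e_i(1-e_j)$. Multiply the last relation of \eqref{eq:hecke} by $1-e_j$ on the left and by $\varepsilon$ on the right. Since $(1-e_j)c_j=0$ and $c_i\varepsilon=[2]\varepsilon$, we obtain
$$(1-e_j)c_ic_j\,\varepsilon=\varepsilon.$$
Here $c_j\varepsilon=x_je_i$ and $(1-e_j)e_ix_j=0$. So the left side is $(1-e_j)x_ix_je_i$, which equals $X_{ij}X_{ji}$ by \eqref{eq:omega}.
\end{proof}

Call a matrix \emph{positive monomial} if its entries are nonnegative and each row and column has at most one nonzero entry. Such matrices are closed under products. The idempotent ones are the projections onto subsets of the basis.

\begin{lemma}\label{lem:monomial}
On an $\sym_n$-graph with nonnegative real weights, every $F_{S,T}$ acts by a positive monomial matrix.
\end{lemma}

\begin{proof}
The matrices of $X_{ij}$ and $X_{ji}$ are nonnegative. By Lemma~\ref{lem:X} they give mutually inverse maps between the images of $e_j(1-e_i)$ and $e_i(1-e_j)$, and they vanish on all other vertices. A nonnegative matrix with a nonnegative inverse is monomial. So every $X_{ij}$ is positive monomial.

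Assume the lemma for smaller $n$, and take $U_0,\alpha,\beta,\gamma$ as in Step 1 of the proof of Proposition~\ref{prop:regular}. We may assume that $\ct(\alpha)<\ct(\gamma)<\ct(\beta)$. Put
$$T=U_0+\alpha+\beta,\qquad S=U_0+\beta+\alpha,\qquad i=n-1,\qquad j=n-2.$$
Then $j$ is a descent of $T$ but not of $S$, and $i$ is a descent of $S$ but not of $T$.

We compute $h_{ij}f_T$ modulo $v^{-1}\LL$, where $\LL$ is the lattice for the shape of $T$. By \eqref{eq:semi},
$$p_jf_T\in f_T+v^{-1}\OO f_T+v^{-1}\OO f_{T^{(j)}},$$
with the last term omitted if $T^{(j)}$ is not defined. The index $i$ is not a descent of $T^{(j)}$, because $\ct(\gamma)<\ct(\beta)$. Hence $c_if_T$ and $c_if_{T^{(j)}}$ both lie in $\LL$, and
$$c_ip_jf_T\equiv c_if_T\equiv f_S.$$
Also $1-p_j$ preserves $\LL$, and $(1-p_j)f_S\equiv f_S$. Therefore $h_{ij}f_T\equiv f_S$, which gives $X_{ij}F_T=F_{S,T}$. Multiplying on the left by $X_{ji}$ and on the right by $F_{T,S}$ gives $X_{ji}F_S=F_{T,S}$, by Lemma~\ref{lem:X}.

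Both $X_{ij}$ and $X_{ji}$ commute with every $F^\lambda$, because $\pi_\lambda$ is central in $H_n^\K$. The only shape of size $n$ that contains the shapes of both $U_0+\alpha$ and $U_0+\beta$ is $\sh(T)$. Consequently
$$F_{S,T}=F_{U_0+\beta}\,X_{ij}\,F_{U_0+\alpha},\qquad F_{T,S}=F_{U_0+\alpha}\,X_{ji}\,F_{U_0+\beta}.$$
These are positive monomial by induction. By \eqref{eq:translate}, so are the constant terms of all the $B(U)$.

The remaining units were obtained in Steps 2 and 3 by three operations: taking products, subtracting orthogonal idempotents from an idempotent that contains them, and multiplying by $p_{n-1}$ or $1-p_{n-1}$. On constant terms, each operation preserves the class of positive monomial matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Lemma~\ref{lem:monomial}, the $F_T$ are projections onto disjoint sets of vertices that cover $G$. Moreover $F_{T,C_\lambda}$ sends the vertices fixed by $F_{C_\lambda}$ bijectively to positive multiples of the vertices fixed by $F_T$.

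Rescale the vertices so that all these multiples are $1$. If the weights are integers, the multiples are already $1$, since $F_{T,C_\lambda}$ and $F_{C_\lambda,T}$ both have integer matrices.

By \eqref{eq:diag}, the vertices fixed by $F^\lambda$ now induce a disjoint union of copies of $G_\lambda$. By Theorem~\ref{thm:main}(iii), every other edge strictly increases the shape. Since $G_\lambda$ is strongly connected, these copies are the cells of $G$.

Apply this conclusion to the Kazhdan--Lusztig graph. A left cell of shape $\lambda$ affords $M_\lambda$, so by \eqref{eq:idem} it is not killed by $F^\lambda$. Hence it is a copy of $G_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Part (i) follows from $\Omega_n=J\oplus N$ and $\sum_\lambda d_\lambda^2=n!$.

For (ii), let $V$ be the module of the graph. Choose a basis of each $F_{C_\lambda}V$ and apply the $F_{T,C_\lambda}$ to it. The resulting basis of $V$ respects descent labels, by Theorem~\ref{thm:main}(ii). Its cells are copies of the $G_\lambda$, as in the preceding proof.

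In (iii), both graphs are simple $\Bbbk\otimes\Omega_n$-modules, since a submodule gives a subrepresentation. So each is isomorphic to some $\Bbbk\otimes G_\lambda$. By \eqref{eq:idem}, $\lambda$ is the unique partition for which $\pi_\lambda$ acts nontrivially, so it is the same for both graphs. An isomorphism of modules commutes with the $e_k$, and thus respects labels.
\end{proof}

\begin{example}
Nonnegativity cannot be dropped from Theorem~\ref{thm:positive}. For $n=3$, take two vertices labelled $\{1\}$ and two labelled $\{2\}$. Let $x_2$ map the first pair to the second by an invertible matrix with no zero entry, and let $x_1$ map back by its inverse. This module is isomorphic to $G_{(2,1)}\oplus G_{(2,1)}$, but its graph is a single cell with four vertices.
\end{example}

\section{Proof of Theorem~\ref{thm:chain}}\label{sec:chain}

For a segment $[i,j]$ and a partition $\mu$ of $j-i+1$, let $\pi_\mu^{[i,j]}\in H_n^\K$ be the image of $\pi_\mu$ under the shift of indices. It is regular. Denote its constant term by $F^\mu_{[i,j]}$.

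\begin{lemma}\label{lem:segment}
The idempotent $F^\mu_{[i,j]}$ is the sum of the $F_T$ with $\sh(\st(T_{[i,j]}))=\mu$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:units}, both sides lie in $J$, and it suffices to compare them on the Kazhdan--Lusztig graph.

Restrict this graph to the segment $[i,j]$. By Theorems~\ref{thm:KL}(ii) and~\ref{thm:positive}, $F^\mu_{[i,j]}$ is the projection onto the vertices $w$ with $\sh(\st(P(w)_{[i,j]}))=\mu$.

By \eqref{eq:inner}, $F_T$ is the product of the idempotents $F^{\sh(T_{[1,m]})}_{[1,m]}$ for $2\le m\le n$. So $F_T$ is the projection onto the vertices with $P(w)=T$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\nu=\sh(S)$, and write
$$\pi_\nu=F^\nu+v^{-1}\theta+\cdots\qquad\text{with }\theta\in\Omega_n.$$
This series commutes with $c_k=[2]e_k+x_k$. The coefficient of $v^0$ in the commutator gives
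$$F^\nu x_k-x_kF^\nu=e_k\theta-\theta e_k.$$
Since $F_Sx_kF_T\ne0$, relations \eqref{eq:omega} and Theorem~\ref{thm:main}(ii) force $k\in\Des(S)\setminus\Des(T)$. Multiplying by $F_S$ on the left and by $F_T$ on the right, we get
\begin{equation}\label{eq:theta}
F_S\,\theta\,F_T=F_Sx_kF_T\neq0.
\end{equation}

Fix a segment $[i,j]$ and let $\mu=\sh(\st(T_{[i,j]}))$. Put
$$\Pi=\sum_{\mu'\ge\mu}\pi_{\mu'}^{[i,j]},\qquad V=\Pi^0\,\Omega_n.$$
By Theorem~\ref{thm:main}(iii) for this segment, $V$ is a left $\Omega_{j-i+1}$-submodule of $\Omega_n$. Apply \eqref{eq:idem} to $1-\Pi$ on $V$, and to $\Pi$ on $\Omega_n/V$. This shows that left multiplication by $\Pi$ is a projection of $\Omega_n((v^{-1}))$ onto $V((v^{-1}))$.

By Lemma~\ref{lem:segment}, $F_T\in V$. As $\pi_\nu$ commutes with $\Pi$, it follows that
$$\pi_\nu F_T=\pi_\nu\Pi F_T=\Pi\,\pi_\nu F_T\in V((v^{-1})).$$
In particular $\theta F_T\in V$, and \eqref{eq:theta} implies $F_S\Pi^0\ne0$. By Lemma~\ref{lem:segment} again, $\sh(\st(S_{[i,j]}))\ge\mu$.

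This holds for every segment, so $T\le_{chain}S$. The inequality is strict because the shapes differ.
\end{proof}

\section{Remarks and questions}

\begin{remark}
Theorem~\ref{thm:main} gives $N^h=0$, where $h$ is the number of elements in a longest chain of the dominance order on partitions of $n$. All four parts survive extension of scalars, so (Z1)--(Z4) hold for $\sym_n$ over every commutative ring.
\end{remark}

\begin{remark}
Suppose the weights of an $\sym_n$-graph are nonnegative. Then Theorem~\ref{thm:positive} labels its vertices by tableaux, and Theorem~\ref{thm:chain} says that every edge between two different cells goes up in the chain order.
\end{remark}

\begin{question}
The chain order strictly contains the Kazhdan--Lusztig order on $SYT_n$ in general \cite{Taskin}. Does Theorem~\ref{thm:chain} remain true for the Kazhdan--Lusztig order?
\end{question}

\begin{question}
Do the conjectures of Gyoja and Hahn hold for the remaining finite Coxeter groups? This paper makes no claim outside type $A$. Our argument uses two features of partitions: a removable box separates any two addable boxes, and the single vector $f_{C_\lambda}$ generates the basis of Lemma~\ref{lem:basis}. The first already fails for bipartitions.
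\end{question}

\end{document}
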